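\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{algorithm,algpseudocode}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\mst}{\operatorname{mst}}

\begin{document}

\title{A Simpler Approximation Algorithm for Minimum-Weight $(1,m)$--Connected Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In a graph with nonnegative node costs, a $(1,m)$CDS is a connected node set that contains at least $m$ neighbors of each node outside it. Zhou, Ran, Pardalos, Zhang, Tang and Du proved that a cheapest $(1,m)$CDS can be approximated in polynomial time within $2H(\delta+m-1)$, where $\delta$ is the maximum degree and $H(k)=\sum_{i=1}^k 1/i$. We give a short, self-contained proof of this theorem. It uses a different greedy algorithm, which adds one node at a time and measures progress by a minimum spanning tree. The proof also yields the ratio $2+\ln(2\delta+m-2)$, which is smaller whenever $\delta\geq 3$ and has half the leading coefficient.
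\end{abstract}

\section{Introduction}

A node set $C$ of a graph $G=(V,E)$ is a {\em connected dominating set} (CDS) if it induces a connected subgraph and each node outside $C$ has a neighbor in $C$. Such sets model virtual backbones of wireless networks. To protect against failures, one may ask for $m$ neighbors in $C$ instead of one \cite{Dai}, and then $C$ is a {\em $(1,m)$CDS}. When nodes have costs, finding a cheapest such set is the MinW$(1,m)$CDS problem.

Write $n$ for the number of nodes, $\delta$ for the maximum degree, and $H(k)=\sum_{i=1}^k1/i$. For $m=1$, Guha and Khuller \cite{Guha1} obtained the ratio $(1.35+\varepsilon)\ln n$. A ratio independent of $n$, namely $H(\delta+m)+2H(\delta-1)$, was stated in \cite{ZZKD,Zhou3}. Zhou et al.\ \cite{Source} reported a flaw in the analysis of \cite{Zhou3}, and proved that MinW$(1,m)$CDS has a polynomial-time $2H(\delta+m-1)$-approximation. Their algorithm adds a whole star in each iteration. The proof therefore needs a structure theorem for the best of exponentially many stars, a subroutine that finds this star, and an injection from fragments of the computed solution to fragments of an optimal one.

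This paper reaches the same guarantee by an algorithm that needs none of these three steps. The idea is to let the potential function estimate the {\em cost} of completing the current set, instead of counting its components and unmet demands. A single node then always makes progress, so there is no star to search for, and the analysis reduces to one inequality (Lemma \ref{lem:gain}) and one integral. The resulting ratio is $2+\ln(2\delta+m-2)$ (Theorem \ref{thm:main}), and the approximation theorem of \cite{Source} follows for all $\delta$ and $m$ (Corollary \ref{cor:main}). The origins of the ingredients are discussed in Section \ref{sec:con}.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a connected simple graph with $n\geq2$ nodes and maximum degree $\delta$. We write $G[C]$ for the subgraph induced by $C$, and $C+u$ for $C\cup\{u\}$. For a function $x$ on nodes or edges, $x(S)$ is the sum of its values on $S$.

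\begin{definition}[MinW$(1,m)$CDS]
{\rm The input consists of $G$, an integer $m\geq1$, and costs $c:V\to\mathbb R_{\geq0}$. A set $C\subseteq V$ is a $(1,m)$CDS if $G[C]$ is connected and each node of $V\setminus C$ has $m$ or more neighbors in $C$. The task is to minimize $c(C)$ over all such sets.}
\end{definition}

For edge weights $w$, let $\mst(w)$ be the minimum weight of a spanning tree of $G$. We need the standard fact that savings in this quantity are subadditive (cf.\ \cite{NWF,Zel}), and we include its proof.

\begin{lemma}\label{lem:mst}
Let $w,w_1,\ldots,w_s$ be nonnegative edge weights with $w_i\leq w$ for all $i$, and let $\bar w(e)=\min_i w_i(e)$. Then
$$
\sum_{i=1}^s\big(\mst(w)-\mst(w_i)\big)\geq \mst(w)-\mst(\bar w).
$$
\end{lemma}
\begin{proof}
Let $\kappa(A)$ be the number of components of $(V,A)$. If the edge sets $A_1,\ldots,A_s$ all contain $A$, then
\begin{equation}\label{eq:kappa}
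\sum_{i=1}^s\big(\kappa(A)-\kappa(A_i)\big)\geq\kappa(A)-\kappa(A_1\cup\cdots\cup A_s).
\end{equation}
Indeed, after contracting the components of $(V,A)$, the right side is the number of edges of a maximal forest in $\bigcup_iA_i$, and a forest has at most $\kappa(A)-\kappa(A_i)$ edges in $A_i$.

The tree found by Kruskal's algorithm has exactly $\kappa(\{e:w(e)\leq t\})-1$ edges heavier than $t$. Hence
\begin{equation}\label{eq:kruskal}
\mst(w)=\int_0^\infty\big(\kappa(\{e:w(e)\leq t\})-1\big)\,dt,
\end{equation}
and likewise for $w_i$ and $\bar w$. Apply \eqref{eq:kappa} to $A=\{e:w(e)\leq t\}$ and $A_i=\{e:w_i(e)\leq t\}$, for which $\bigcup_iA_i=\{e:\bar w(e)\leq t\}$, and integrate over $t$.
\end{proof}

\section{Main Results}

We define the potential function and the algorithm, show how to carry out an iteration, and then bound the cost of the output.

\subsection{Algorithm}

A {\em list} for a node $v$ is a sequence of $m$ entries, each of which is $v$ or a neighbor of $v$, and in which only $v$ may be repeated. A {\em plan} $P$ consists of a spanning tree $T$ of $G$ and one list for each node. The {\em load} of a node $u$ in $P$ is the nonnegative integer
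$$
\ell_P(u)=\big(\deg_T(u)-1\big)+\big(\mbox{number of occurrences of $u$ in all the lists}\big).
$$
The tree will certify connectivity, and the lists will certify domination.

Given the set $C$ of nodes chosen so far, the {\em price} $c_C(u)$ of a node is $0$ if $u\in C$ and $c(u)$ otherwise. The potential of $C$ is the price of a cheapest plan, when each node is paid for once per unit of load:
$$
f(C)=\min_P\sum_{u\in V}\ell_P(u)\,c_C(u).
$$
The {\em gain} of a node $u$ is $g_C(u)=f(C)-f(C+u)\geq0$. For a node of positive cost, $g_C(u)/c(u)$ is its {\em cost-effectiveness}.

\begin{algorithm}[h]
\caption{}\label{alg}
Input: A connected graph $G=(V,E)$, node costs $c$, and an integer $m\geq1$.

Output: A $(1,m)$CDS $C$ of $G$.
\begin{algorithmic}[1]
\State $C\leftarrow\{v\in V:c(v)=0\}$.
\While{$f(C)>0$}
\State Add to $C$ a node $u\in V\setminus C$ that maximizes $g_C(u)/c(u)$.
\EndWhile
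\State Return $C$.
\end{algorithmic}
\end{algorithm}

\subsection{Finding a Most Cost-Effective Node}

Give each edge $uv$ the weight $w_C(uv)=c_C(u)+c_C(v)$, so that a spanning tree $T$ has weight $\sum_u\deg_T(u)c_C(u)$. Let $d_v(C)$ be the least price of a list for $v$, where the price of a list is the sum of $c_C$ over its $m$ entries. The tree and the lists of a plan can be chosen independently, so
\begin{equation}\label{eq:split}
f(C)=\tau(C)+\sum_{v\in V}d_v(C),\qquad\mbox{where }\ \tau(C)=\mst(w_C)-c_C(V).
\end{equation}

\begin{lemma}\label{lem:time}
Algorithm \ref{alg} runs in polynomial time.
\end{lemma}
\begin{proof}
To compute $d_v(C)$, take the $m$ cheapest of those neighbors whose price is below that of $v$; if there are too few, take them all and fill up with copies of $v$. So by \eqref{eq:split}, $f$ is evaluated by sorting and one minimum spanning tree computation. An iteration needs at most $n+1$ evaluations, and there are at most $n$ iterations because $f(V)=0$.
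\end{proof}

\subsection{Feasibility and Approximation Ratio}

\begin{lemma}\label{lem:feas}
Algorithm \ref{alg} returns a $(1,m)$CDS.
\end{lemma}
\begin{proof}
The output $C$ has $f(C)=0$ and contains all nodes of cost zero. So in some plan, every node outside $C$ has load zero: it is a leaf of the tree and occurs in no list. The list for a node $v\notin C$ thus consists of $m$ distinct neighbors of $v$ in $C$. The tree path between two nodes of $C$ has no leaf in its interior, so it lies in $C$.
\end{proof}

Fix an optimal solution $C^*$, and build a plan $P^*$ from it as follows. Its tree $T^*$ is a spanning tree of $G[C^*]$, with each remaining node attached as a leaf to a neighbor in $C^*$. Its list $L_v^*$ for $v$ consists of $m$ copies of $v$ if $v\in C^*$, and of $m$ distinct neighbors of $v$ in $C^*$ otherwise. The next two lemmas compare the current set with $P^*$.

\begin{lemma}\label{lem:start}
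For every $C\subseteq V$, we have $f(C)\leq(2\delta+m-1)\,c(C^*)$.
\end{lemma}
\begin{proof}
In $P^*$, nodes outside $C^*$ have load zero. A node of $C^*$ gets load at most $\delta-1$ from the tree, $m$ from its own list, and at most $\delta$ from the lists of its neighbors.
\end{proof}

\begin{lemma}\label{lem:gain}
For every $C\subseteq V$, we have $\sum_{u\in C^*}g_C(u)\geq f(C)-c(C^*)$.
\end{lemma}
\begin{proof}
By \eqref{eq:split}, it suffices to add up the following two claims, the second over all $v\in V$.

\medskip
{\bf Claim 1.} $\sum_{u\in C^*}\big(\tau(C)-\tau(C+u)\big)\geq\tau(C)-c(C^*)$.

Let $\bar w=\min_{u\in C^*}w_{C+u}$, and root $T^*$ at a node of $C^*$. Every non-root node $v$ has its parent $u$ in $C^*$, so $\bar w(uv)\leq w_{C+u}(uv)=c_C(v)$. Hence $\mst(\bar w)\leq\bar w(T^*)\leq c_C(V)$, and Lemma \ref{lem:mst} gives
$$
\sum_{u\in C^*}\big(\mst(w_C)-\mst(w_{C+u})\big)\geq\mst(w_C)-c_C(V)=\tau(C).
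$$
The claim follows, since $\tau(C)-\tau(C+u)=\mst(w_C)-\mst(w_{C+u})-c_C(u)$ and $c_C(u)\leq c(u)$.

\medskip
{\bf Claim 2.} $\sum_{u\in C^*}\big(d_v(C)-d_v(C+u)\big)\geq d_v(C)$ for every $v\in V$.

All terms of the sum are nonnegative. If $v\in C^*$, the term $u=v$ suffices, because $d_v(C+v)=0$. Otherwise, let $L$ be a list for $v$ of price $d_v(C)$. Match the $m$ distinct nodes of $L_v^*$ to the $m$ positions of $L$, in such a way that a node already occurring in $L$ gets its own position. For any one node $u$ of $L_v^*$, writing $u$ in its position turns $L$ into another valid list for $v$, and this position is free under the prices $c_{C+u}$. So $d_v(C)-d_v(C+u)$ is at least the price under $c_C$ of the old entry in that position. Summing over the nodes of $L_v^*$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:main}
The output of Algorithm \ref{alg} costs at most $\big(2+\ln(2\delta+m-2)\big)\,c(C^*)$.
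\end{theorem}
\begin{proof}
If $c(C^*)=0$, then by Lemma \ref{lem:start} the algorithm returns its initial set, which costs nothing. Otherwise, scale the costs so that $c(C^*)=1$.

Consider an iteration that adds $u$ to the current set $C$, and put $\rho=g_C(u)/c(u)$. Then $g_C(v)\leq\rho\,c(v)$ for all $v\in V$, so Lemma \ref{lem:gain} gives $\rho\geq f(C)-1$. Moreover, since $f(C)>0$, a cheapest plan puts load at least $1$ on some $v\notin C$. Keeping this plan shows that $g_C(v)\geq c(v)>0$, so $\rho\geq1$. Therefore
$$
c(u)=\frac{g_C(u)}{\rho}\leq\frac{f(C)-f(C+u)}{\max\{1,f(C)-1\}}\leq\int_{f(C+u)}^{f(C)}\frac{dt}{\max\{1,t-1\}}.
$$
The initial set costs nothing, and by Lemma \ref{lem:start} its potential is at most $2\delta+m-1$. Summing over the iterations, the output costs at most
\[
\int_0^{2\delta+m-1}\frac{dt}{\max\{1,t-1\}}=2+\ln(2\delta+m-2).\qedhere
\]
\end{proof}

\begin{corollary}[Zhou et al.\ \cite{Source}]\label{cor:main}
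MinW$(1,m)$CDS has a polynomial-time approximation algorithm with ratio $2H(\delta+m-1)$.
\end{corollary}
\begin{proof}
If $\delta\leq2$, then $G$ is a path or a cycle, and an optimal solution is found by testing its $O(n^2)$ connected node sets. Otherwise, run Algorithm \ref{alg} and put $k=\delta+m-1\geq3$. Since $2\delta+m-2\leq2k-1$, it remains to check that $2+\ln(2k-1)<2H(k)$. For $k=3$ this reads $2+\ln5<11/3$, which is true. From $k$ to $k+1$, the left side grows by $\ln(1+\frac2{2k-1})\leq\frac2{2k-1}\leq\frac2{k+1}$, and the right side grows by $\frac2{k+1}$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:con}

For unit costs, ratios with leading term $\ln\delta$ have long been known. For $m=1$, Guha and Khuller \cite{Guha} obtained $2+H(\delta)$ and Ruan et al.\ \cite{Ruan} obtained $2+\ln\delta$. For general $m$, the ratio $2+H(\delta+m-2)$ was reached in \cite{Zhou1}. The algorithm of \cite{Ruan} is the closest in method to ours. Its potential is the number of components of $G[C]$ plus the number of components of the spanning subgraph formed by the edges that meet $C$. By \eqref{eq:kruskal}, this sum equals $\tau(C)+2$ when all costs are $1$. Thus $\tau$ extends their potential to arbitrary costs, and Claim 1 is the weighted form of their observation that non-submodularity loses at most one unit for each optimal node.

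For general costs, the closest result is that of \cite{Source}. Grouping the edges of a rooted optimal tree by their parent ends, as Claim 1 does, corresponds to the star decomposition used in \cite{ZZKD,Source}. Here the stars are confined to the analysis. Other ingredients come from the Steiner tree literature. Moving node costs onto incident edges is a familiar device, used for example in \cite{Zou}. Greedily paying to make a spanning tree cheaper, and bounding the payments by an integral, is the relative greedy method of Zelikovsky \cite{Zel}; see also Wolsey's analysis of submodular cover \cite{Wolsey}. What this paper adds is the potential $f$, which lets these tools handle costs, connectivity and $m$-fold domination together.

For $m=1$ and $\delta\geq3$ the lists can be omitted altogether, because the non-leaves of a spanning tree already dominate the graph. Then $f=\tau$, the factor in Lemma \ref{lem:start} becomes $\delta-1$, and the same proof gives the ratio $2+\ln(\delta-2)$ for minimum-weight CDS. With or without the lists, the coefficient of the logarithm is $1$, compared with $1.35+\varepsilon$ in \cite{Guha1} and $2$ in \cite{Source}. We know of no earlier algorithm with this coefficient for the weighted problem. It cannot be lowered, even for unit costs and $m=1$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$ \cite{Guha}.

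\begin{thebibliography}{99}

\bibitem{Dai}
Dai, F., Wu, J.: On constructing $k$-connected $k$-dominating set in wireless ad hoc and sensor networks. Journal of Parallel and Distributed Computing \textbf{66}(7), 947--958 (2006).

\bibitem{Guha1}
Guha, S., Khuller, S.: Improved methods for approximating node weighted Steiner trees and connected dominating sets. Information and Computation \textbf{150}(1), 57--74 (1999).

\bibitem{ZZKD}
Zhang, Z., Zhou, J., Ko, K.-I., Du, D.-Z.: Approximation algorithm for minimum weight connected $m$-fold dominating set. arXiv:1510.05886 (2015).

\bibitem{Zhou3}
Zhou, J., Zhang, Z., Tang, S., Huang, X., Du, D.-Z.: Breaking the $O(\ln n)$ barrier: An enhanced approximation algorithm for fault-tolerant minimum weight connected dominating set. INFORMS Journal on Computing \textbf{30}(2), 225--235 (2018).

\bibitem{Source}
Zhou, J., Ran, Y., Pardalos, P.M., Zhang, Z., Tang, S., Du, D.-Z.: A new approximation algorithm for minimum-weight $(1,m)$--connected dominating set. arXiv:2301.09247 (2023). Journal version in INFORMS Journal on Computing, \url{https://doi.org/10.1287/ijoc.2023.0306}.

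\bibitem{NWF}
Nemhauser, G.L., Wolsey, L.A., Fisher, M.L.: An analysis of approximations for maximizing submodular set functions---I. Mathematical Programming \textbf{14}, 265--294 (1978).

\bibitem{Zel}
Zelikovsky, A.: Better approximation bounds for the network and Euclidean Steiner tree problems. Technical Report CS-96-06, University of Virginia (1996).

\bibitem{Guha}
Guha, S., Khuller, S.: Approximation algorithms for connected dominating sets. Algorithmica \textbf{20}(4), 374--387 (1998).

\bibitem{Ruan}
Ruan, L., Du, H., Jia, X., Wu, W., Li, Y., Ko, K.-I.: A greedy approximation for minimum connected dominating sets. Theoretical Computer Science \textbf{329}(1--3), 325--330 (2004).

\bibitem{Zhou1}
Zhou, J., Zhang, Z., Wu, W., Xing, K.: A greedy algorithm for the fault-tolerant connected dominating set in a general graph. Journal of Combinatorial Optimization \textbf{28}(1), 310--319 (2014).

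\bibitem{Zou}
Zou, F., Li, X., Gao, S., Wu, W.: Node-weighted Steiner tree approximation in unit disk graphs. Journal of Combinatorial Optimization \textbf{18}(4), 342--349 (2009).

\bibitem{Wolsey}
Wolsey, L.A.: An analysis of the greedy algorithm for the submodular set covering problem. Combinatorica \textbf{2}(4), 385--393 (1982).

\end{thebibliography}
\end{document}
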